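\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weaks}{\overset{\ast}{\rightharpoonup}}
\newcommand{\step}[2]{\par\medskip\noindent\textit{\underline{Step #1.} #2}\par\smallskip}

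\title[Elliptic regularization of the Stefan problem: a short proof]
{A short proof of the convergence of an elliptic regularization of the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Paiano and Velichkov on the elliptic regularization of the two-phase Stefan problem. We keep their functionals and their hypotheses: an arbitrary open set, a measurable melting temperature, and Dirichlet or Neumann conditions. All the energy estimates come from comparing a minimizer with one explicit competitor. One outer variation then gives the enthalpy balance up to any prescribed time, with an error of order $\eps$. The convergence of the mushy coefficient at every time, its continuity, and the limit equation are read off from this balance.
\end{abstract}
\maketitle

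\tableofcontents

\section{Introduction}

In this paper we give a new proof of the main result of Paiano and Velichkov \cite[Theorem 1.7]{PV26a}. That result says that the minimizers of certain exponentially weighted space-time functionals $\Fc_\eps$ converge, along a subsequence, to a weak solution $(u,\mu)$ of the two-phase Stefan problem. Its delicate part concerns the mushy coefficient $\mu$, whose approximations converge at \emph{every} time although they have no uniform Sobolev bound. Our argument uses only basic facts on Sobolev spaces and weak convergence.
\medskip

\noindent The introduction is divided as follows.
\begin{itemize}
\item Sections \ref{sub:notation} and \ref{sub:weak} fix the notation and the notion of solution.
\item Section \ref{sub:scheme} contains the scheme, the main theorem (Theorem \ref{t:main}), and remarks on earlier work.
\item Section \ref{sub:about} compares our proof with the original one, and Section \ref{sub:plan} describes the remaining sections.
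\end{itemize}

\subsection{Notation}\label{sub:notation}
The following data are fixed throughout:
\begin{itemize}[--]
\item an open set $D\subset\R^d$, possibly unbounded and with no regularity assumption;
\item an initial temperature $g\in H^1(D)$ and a measurable function $h:D\to[-1,1]$;
\item a measurable melting temperature $u_M:D\to\R$ and a heat source $F\in L^2(D;\R^d)$.
\end{itemize}
We write $\|\cdot\|$ for the norm of $L^2(D)$, $\nabla$ for the gradient in $x$, and $u(t)$ for $u(\cdot,t)$. For $T\in(0,+\infty]$ we set $D_T:=D\times(0,T)$. Let $\Uc$ be the space of the functions that lie in $H^1(D_T)$ for all finite $T$. Weak convergence in $\Uc$ means weak convergence in each of these spaces. Denoting by $H^1_{0,P}(D_T)$ the closure of $C_c^\infty(D_\infty)$ in $H^1(D_T)$, we define the Dirichlet and the Neumann class by
\begin{align*}
\Uc_{\mathcal D}(D,g)&:=\{u\in\Uc:\ u-g\in H^1_{0,P}(D_T)\text{ for all finite }T\},\\
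\Uc_{\mathcal N}(D,g)&:=\{u\in\Uc:\ u(0)=g\}.
\end{align*}
We treat the two cases together, and write $\Uc_g$ for the class under consideration. The \emph{admissible test functions} are the elements of $C_c^\infty(D\times\R)$ in the first case and of $C_c^\infty(\R^d\times\R)$ in the second.

Recall that each $u\in\Uc$ has a representative that is locally absolutely continuous in $t\in[0,+\infty)$ for almost every $x$. For $t\in[0,T]$ the map $u\mapsto u(t)$ is linear and bounded from $H^1(D_T)$ to $L^2(D)$, and
\begin{equation}\label{e:holder}
\|u(s)-u(t)\|^2\le (s-t)\int_t^s\|\de_tu(r)\|^2\dif r\qquad\text{for }0\le t\le s.
\end{equation}
It follows that $\Uc_g$ is closed under weak convergence. By \eqref{e:holder} and a diagonal argument, a sequence in $\Uc_g$ whose space-time gradients are bounded in $L^2(D_T)$ for each finite $T$ has a weakly convergent subsequence.

\subsection{Weak (enthalpy) solutions}\label{sub:weak}
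We use the notion of solution of \cite{PV26a}.

\begin{definition}[Enthalpy solution]\label{d:solution}
A temperature $u\in\Uc_g$ and a mushy coefficient $\mu\in L^\infty(D_\infty)$, with $\mu(t)\in L^\infty(D)$ specified for every $t\ge0$, form an \emph{enthalpy solution} if they have the following properties.
\begin{enumerate}[(a)]
\item \emph{Continuity.} The map $t\mapsto\mu(t)$ is weakly-$\ast$ continuous from $[0,+\infty)$ to $L^\infty(D)$.
\item \emph{Compatibility.} For every $t\ge0$ we have $|\mu(t)|\le1$ almost everywhere in $D$, and $\mu(t)=\pm1$ almost everywhere in $\{\pm(u(t)-u_M)>0\}$.
\item \emph{Enthalpy balance.} For all $0\le t_1<t_2<+\infty$ and all admissible $\eta$,
\begin{equation}\label{e:stefan}
\int_D(u+\mu)\eta\dif x\,\bigg|_{t=t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_D\Big((u+\mu)\de_t\eta-(\nabla u+F)\cdot\nabla\eta\Big)\dif x\dif t.
\end{equation}
\end{enumerate}
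\end{definition}

\subsection{The elliptic regularization scheme and the main theorem}\label{sub:scheme}

\begin{definition}[Two-sided Heaviside approximation, \cite{PV26a}]\label{d:heaviside}
The functions $p_\eps:\R\times D\to[-1,1]$, $\eps>0$, form a \emph{two-sided Heaviside approximation centered in $(u_M,h)$} if each $p_\eps(z,x)$ is $C^\infty$ in $z$, with $\de_zp_\eps$ bounded on $\R\times D$, and if for every $(z,x)$
\[
\lim_{\eps\to0}p_\eps(z,x)=p_0(z,x):=
\begin{cases}
1&\text{if }z>u_M(x),\\
h(x)&\text{if }z=u_M(x),\\
-1&\text{if }z<u_M(x).
\end{cases}
\]
\end{definition}

Such a family determines the functionals $\Fc_\eps:\Uc\to\R\cup\{+\infty\}$,
\[
\Fc_\eps(u):=\iint_{D_\infty}\frac{e^{-t/\eps^4}}{\eps^4}
\Big\{\eps^4\Big[|\de_tu|^2+\eps\,\big|\de_t\big(p_\eps(u,x)\big)\big|^2\Big]+|\nabla u|^2+2F\cdot\nabla u\Big\}\dif x\dif t.
\]

\begin{theorem}[Convergence of the scheme]\label{t:main}
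There is a two-sided Heaviside approximation centered in $(u_M,h)$ with the following property. Each $\Fc_\eps$ has a minimizer in $\Uc_g$. If $\{u_\eps\}_{\eps>0}$ is any family of minimizers and $\mu_\eps(x,t):=p_\eps(u_\eps(x,t),x)$, then there are a sequence $\eps_n\to0$ and functions $u\in\Uc_g$ and $\mu\in L^\infty(D_\infty)$, with $\mu(t)\in L^\infty(D)$ specified for every $t\ge0$, such that:
\begin{enumerate}[(i)]
\setlength{\itemsep}{4pt}
\item \textbf{Convergence.} We have $u_{\eps_n}\weak u$ in $\Uc$, $\mu_{\eps_n}\weaks\mu$ in $L^\infty(D_\infty)$, and
\[
\mu_{\eps_n}(t)\weaks\mu(t)\quad\text{in }L^\infty(D)\qquad\text{for every }t\ge0.
\]
\item \textbf{Regularity.} For every $t\ge0$ we have $u(t)\in H^1(D)$ and $\|\nabla u(t)+F\|\le\|\nabla g+F\|$. In particular,
\begin{equation}\label{e:main-energy}
\sup_{t\ge0}\|\nabla u(t)\|^2\le5\big(\|\nabla g\|^2+\|F\|^2\big).
\end{equation}
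The continuity and compatibility conditions of Definition \ref{d:solution} hold.
\item \textbf{Initial mushy coefficient.} We have $\mu(x,0)=\mu_0(x):=p_0(g(x),x)$ for almost every $x\in D$.
\item \textbf{The limit problem.} The balance \eqref{e:stefan} holds, so that $(u,\mu)$ is an enthalpy solution.
\end{enumerate}
\end{theorem}

\begin{remark}[On the statement]
We prove the theorem for the same family $p_\eps$ as in \cite{PV26a}, where \eqref{e:main-energy} has the constant $8$. There, item (iii) is printed with the phases $\{\pm g>0\}$ in place of $\{\pm(g-u_M)>0\}$. The two versions agree when $u_M=0$. In general the second one must be meant, since it is forced by compatibility at $t=0$ (consider $g\equiv1$ and $u_M\equiv2$ on a bounded set).
\end{remark}

\begin{remark}[On the history of the problem]
Weak solutions of the Stefan problem go back to Kamin \cite{Kam61} and Oleinik \cite{Ole60}; see also \cite{Fri68,LSU68}. The solutions given by Theorem \ref{t:main} are studied further in \cite{PV26b}. Elliptic regularization appears in the work of Lions \cite{Lio65}, and in variational form in that of Ilmanen \cite{Ilm94}, De Giorgi \cite{DG96}, and Serra and Tilli \cite{ST12,ST16}. For gradient flows it is known as the weighted energy-dissipation principle \cite{MS11,RSSS19,GQ26}. Akagi and Stefanelli \cite{AS14} applied this principle to the Stefan problem by duality, with different functionals. The convergence theorems in these papers do not contain Theorem \ref{t:main}, in which the dissipation depends on the state and becomes singular as $\eps\to0$.
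\end{remark}

\subsection{About the proof}\label{sub:about}
From now on we set
\begin{equation}\label{e:average}
\delta:=\eps^4\qquad\text{and}\qquad
\overline f(t):=\frac1\delta\int_t^{+\infty}e^{-(s-t)/\delta}f(s)\dif s.
\end{equation}
Thus $\overline f(t)$ is an average of $f$ with respect to a probability measure. The proof rests on two observations.
\begin{itemize}
\setlength{\itemsep}{4pt}
\item \emph{One competitor.} In \cite{PV26a} the energy estimates are obtained by rescaling time, computing an inner variation, localizing it, and integrating a differential identity for the tail of the energy. We use instead that a translation in the variable $e^{-t/\delta}$ preserves the measure $e^{-t/\delta}\dif t$. Comparing $u_\eps$ with its translate gives the estimates directly (Proposition \ref{p:energy}).

\item \emph{One outer variation.} In \cite{PV26a} the minimizer is perturbed in the direction $e^{t/\delta}\eta$. This leaves a remainder containing $\de_t\eta$, so $\eta$ cannot be cut off sharply in time. That proof therefore uses cut-offs at scale $\eps^6$, identifies the limit at Lebesgue times, extends it to all times, and finally passes from time averages to time slices. We perturb in the direction of a \emph{time primitive} of $e^{t/\delta}\eta$. The remainder disappears and a sharp cut-off is allowed, at the sole cost of replacing $\nabla u_\eps$ by $\nabla\overline{u}_\eps$ (Lemma \ref{l:balance}). This average is exactly what the competitor controls at every time.
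\end{itemize}

Several ingredients are borrowed. The functions $p_\eps$ and $q_\eps$, their estimates in Lemma \ref{l:p}, and the way they enter the outer variation are due to Paiano and Velichkov \cite{PV26a}. The average \eqref{e:average} is that of Serra and Tilli \cite{ST16}, who use it in the hyperbolic setting for the energy and for an integrated form of the Euler--Lagrange equation; Lemma \ref{l:balance} is in the same spirit. Inequalities like that of Proposition \ref{p:energy} are known consequences of inner variation identities \cite{RSSS19,PV26a,GQ26}. Our competitor is a finite version of the time changes used there, and we are not aware of an earlier use of it.

\subsection{Plan of the paper}\label{sub:plan}
In Section \ref{s:approx} we construct $p_\eps$ and show that minimizers exist. Section \ref{s:energy} contains the comparison argument. In Section \ref{s:convergence} we compute the outer variation and prove Theorem \ref{t:main}.

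\section{The Heaviside approximation and the approximating problems}\label{s:approx}

\subsection{The functions \texorpdfstring{$p_\eps$ and $q_\eps$}{p and q}}
Fix an even function $\rho\in C_c^\infty((-1,1))$ with $\rho\ge0$ and $\int\rho=1$, and set $\rho_\eps(y):=\eps^{-1}\rho(y/\eps)$ and $C_\rho:=\max\rho$. Let
\[
P(y):=\max\{-1,\min\{y,1\}\},\qquad P_\eps:=\rho_\eps\ast P,\qquad
Q_\eps(y):=-1+\int_{-\infty}^yP_\eps'(r)^2\dif r.
\]
With $y=\eps^{-1}(z-u_M(x))+h(x)$, we define
\[
p_\eps(z,x):=P_\eps(y),\qquad q_\eps(z,x):=Q_\eps(y),\qquad a_\eps(z,x):=1+\eps\,|\de_zp_\eps(z,x)|^2.
\]
We omit the argument $x$ when no confusion can arise.

\begin{lemma}[Estimates on $p_\eps$, $q_\eps$ and $a_\eps$]\label{l:p}
The family $p_\eps$ is a two-sided Heaviside approximation centered in $(u_M,h)$, and
\begin{equation}\label{e:p-limit}
p_{\eps_n}(z_n,x)\to p_0(z,x)\qquad\text{whenever }\eps_n\to0\text{ and }z_n\to z\ne u_M(x).
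\end{equation}
Moreover, on $\R\times D$ we have
\begin{equation}\label{e:pqa}
1\le a_\eps=1+\de_zq_\eps\le1+\eps^{-1},\qquad
\delta\,|\de_za_\eps|\le2C_\rho\,\eps,\qquad
|p_\eps-q_\eps|\le\eps.
\end{equation}
\end{lemma}

\begin{proof}
The function $P_\eps$ is smooth, with $|P_\eps|\le1$, $0\le P_\eps'\le1$ and $|P_\eps-P|\le\eps$. If $z=u_M(x)$, then $P(y)=h(x)$. In the situation of \eqref{e:p-limit}, the argument $y$ tends to $\pm\infty$ according to the sign of $z-u_M(x)$. This proves the first two claims.

Next, $a_\eps-1=\eps^{-1}P_\eps'(y)^2=\de_zq_\eps$. Since $P_\eps''(y)=\rho_\eps(y+1)-\rho_\eps(y-1)$, we get $|\de_za_\eps|=2\eps^{-2}|P_\eps'P_\eps''|\le2C_\rho\eps^{-3}$. Finally,
\[
P_\eps(y)-Q_\eps(y)=\int_{-\infty}^yP_\eps'(1-P_\eps')\dif r.
\]
The integrand takes values in $[0,\frac14]$ and vanishes outside the two intervals of length $2\eps$ centered at $\pm1$, so the integral lies in $[0,\eps]$.
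\end{proof}

\subsection{The minimization problem}
For $u\in\Uc$ and almost every $t$, set
\[
K_u(t):=\int_Da_\eps(u(t))\,|\de_tu(t)|^2\dif x,\qquad W_u(t):=\|\nabla u(t)+F\|^2,
\]
and let $W_0:=\|\nabla g+F\|^2$. Using the chain rule in $t$ and completing the square, we find
\[
\Gc_\eps(u):=\Fc_\eps(u)+\|F\|^2=\int_0^{+\infty}e^{-t/\delta}\Big(K_u(t)+\frac1\delta W_u(t)\Big)\dif t.
\]
The functional $\Gc_\eps$ is nonnegative and has the same minimizers as $\Fc_\eps$.

\begin{proposition}[Existence of minimizers]\label{p:existence}
For every $\eps>0$ the functional $\Gc_\eps$ attains its minimum in $\Uc_g$, and the minimum is at most $W_0$.
\end{proposition}

\begin{proof}
The time-independent function $g$ belongs to $\Uc_g$, and $\Gc_\eps(g)=W_0$. Along a minimizing sequence $v_j$, the functions $\de_tv_j$, $\de_t(p_\eps(v_j))$ and $\nabla v_j+F$ are bounded in $L^2(D_T)$ for each finite $T$. Up to a subsequence, $v_j\weak v\in\Uc_g$. By Rellich's theorem $v_j\to v$ in $L^2_{loc}(D_\infty)$, and hence $p_\eps(v_j)\to p_\eps(v)$ in the same space. Therefore the three functions above converge weakly in $L^2(D_T)$ to $\de_tv$, $\de_t(p_\eps(v))$ and $\nabla v+F$. By the weak lower semicontinuity of weighted $L^2$ norms, the part of $\Gc_\eps(v)$ coming from $(0,T)$ is at most $\inf_{\Uc_g}\Gc_\eps$. It remains to let $T\to+\infty$.
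\end{proof}

\section{Energy estimates for the minimizers}\label{s:energy}

\begin{proposition}[Energy inequality]\label{p:energy}
If $u$ minimizes $\Gc_\eps$ in $\Uc_g$, then
\begin{equation}\label{e:energy}
\int_0^TK_u(t)\dif t+\overline{W_u}(T)\le W_0\qquad\text{for every }T\ge0.
\end{equation}
\end{proposition}

\begin{proof}
For $T=0$ this follows from $\Gc_\eps(u)\le W_0$. Fix $T>0$, set $c:=e^{-T/\delta}$, and define
\[
v(x,s):=u(x,\theta(s)),\qquad\text{where}\qquad e^{-\theta(s)/\delta}=\min\big\{1,\ e^{-s/\delta}+c\big\}.
\]
Let $s_0$ be given by $e^{-s_0/\delta}=1-c$. Then $\theta=0$ on $[0,s_0]$, and $\theta$ is a smooth increasing diffeomorphism of $[s_0,+\infty)$ onto $[0,T)$. Thus $v$ rests at $g$ until time $s_0$, and then takes an infinite time to run through $u|_{[0,T)}$. For $s>s_0$ and $t=\theta(s)$ we have
\begin{equation}\label{e:change}
e^{-s/\delta}\dif s=e^{-t/\delta}\dif t\qquad\text{and}\qquad\theta'(s)=1-c\,e^{t/\delta}\in(0,1).
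\end{equation}

We first check that $v\in\Uc_g$. For finite $S>s_0$, the map $\theta$ is bi-Lipschitz on $[s_0,S]$. Hence composition with $\theta$ is a bounded operator from $\{w\in H^1(D_T):w(0)=0\}$ to $\{w\in H^1(D_S):w(0)=0\}$. It sends elements of $C_c^\infty(D_\infty)$ to restrictions to $D_S$ of such functions, so it also sends $H^1_{0,P}(D_T)$ into $H^1_{0,P}(D_S)$. Taking $w=u-g$, we get $v\in\Uc_g$ in both cases.

The interval $(0,s_0)$ contributes $(1-e^{-s_0/\delta})W_0=c\,W_0$ to $\Gc_\eps(v)$. For $s>s_0$ we have $W_v(s)=W_u(t)$ and $K_v(s)=\theta'(s)^2K_u(t)\le(1-c\,e^{t/\delta})K_u(t)$. By \eqref{e:change},
\[
\Gc_\eps(v)\le c\,W_0-c\int_0^TK_u\dif t+\int_0^Te^{-t/\delta}\Big(K_u+\frac1\delta W_u\Big)\dif t.
\]
On the other hand, dropping $K_u$ after time $T$,
\[
\Gc_\eps(u)\ge c\,\overline{W_u}(T)+\int_0^Te^{-t/\delta}\Big(K_u+\frac1\delta W_u\Big)\dif t.
\]
All these terms are finite, and $\Gc_\eps(u)\le\Gc_\eps(v)$. Cancelling the common integral and dividing by $c$, we obtain \eqref{e:energy}.
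\end{proof}

\begin{corollary}[Uniform bounds]\label{c:bounds}
If $u$ minimizes $\Gc_\eps$ in $\Uc_g$, then for every $T>0$
\begin{equation}\label{e:integral-bounds}
\iint_{D_\infty}|\de_tu|^2\dif x\dif t\le W_0,\qquad
\iint_{D_T}|\nabla u+F|^2\dif x\dif t\le e\,(T+\delta)\,W_0.
\end{equation}
Moreover, for every $t\ge0$ we have $\overline u(t)\in H^1(D)$ and
\begin{equation}\label{e:average-bounds}
\|\nabla\overline u(t)+F\|^2\le W_0,\qquad\|\overline u(t)-u(t)\|^2\le\delta\,W_0.
\end{equation}
\end{corollary}

\begin{proof}
The first bound in \eqref{e:integral-bounds} follows from \eqref{e:energy} because $a_\eps\ge1$. For the second, we note that $\int_t^{t+\delta}W_u\le e\,\delta\,\overline{W_u}(t)\le e\,\delta\,W_0$ and cover $[0,T]$ by $\lceil T/\delta\rceil$ intervals of length $\delta$.

By \eqref{e:holder} we now have $\|u(s)-u(t)\|^2\le(s-t)W_0$ for $s\ge t$. Together with $\overline{W_u}(t)\le W_0$, this shows that the integral defining $\overline u(t)$ converges in $H^1(D)$. Jensen's inequality gives $\|\nabla\overline u(t)+F\|^2\le\overline{W_u}(t)\le W_0$ and
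\[
\|\overline u(t)-u(t)\|^2\le\frac{W_0}\delta\int_t^{+\infty}e^{-(s-t)/\delta}(s-t)\dif s=\delta\,W_0.\qedhere
\]
\end{proof}

\section{Convergence to the Stefan problem}\label{s:convergence}

\subsection{The outer variation}

\begin{lemma}[Approximate enthalpy balance]\label{l:balance}
Let $u$ minimize $\Gc_\eps$ in $\Uc_g$. For every $T\ge0$ and every admissible $\eta$,
\begin{equation}\label{e:balance}
\int_D\big(u+p_\eps(u)\big)\eta\dif x\,\bigg|_{t=0}^{T}
=\int_0^T\!\!\int_D\Big(\big(u+p_\eps(u)\big)\de_t\eta-(\nabla\overline u+F)\cdot\nabla\eta\Big)\dif x\dif t+R,
\end{equation}
where $|R|\le C\eps$ and $C$ depends only on $\eta$, $C_\rho$ and $W_0$.
\end{lemma}

\begin{proof}
Set
\[
\varphi(x,t):=\int_0^{\min\{t,T\}}e^{s/\delta}\,\eta(x,s)\dif s.
\]
This function is bounded and Lipschitz. It vanishes at $t=0$ and for $x$ outside a compact set, which is contained in $D$ in the Dirichlet case. Hence $u+\lambda\varphi\in\Uc_g$ for all $\lambda\in\R$. Since $a_\eps$ and $\de_za_\eps$ are bounded, for $|\lambda|\le1$ the integrand of $\Gc_\eps(u+\lambda\varphi)$ and its derivative in $\lambda$ are dominated by a multiple of the integrable function $e^{-t/\delta}(|\de_tu|^2+|\nabla u+F|^2+|\de_t\varphi|^2+|\nabla\varphi|^2)$. We may therefore differentiate at $\lambda=0$, and minimality gives
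\[
\iint_{D_\infty}e^{-t/\delta}\Big\{a_\eps(u)\,\de_tu\,\de_t\varphi
+\frac1\delta(\nabla u+F)\cdot\nabla\varphi
+\frac12\,\de_za_\eps(u)\,|\de_tu|^2\varphi\Big\}\dif x\dif t=0.
\]
We write this as $I_1+I_2+I_3=0$. The function $e^{-t/\delta}\de_t\varphi$ equals $\eta$ for $t<T$ and vanishes for $t>T$. Since $a_\eps(u)\de_tu=\de_t(u+q_\eps(u))$, an integration by parts in $t$ gives
\[
I_1=\int_D\big(u+q_\eps(u)\big)\eta\dif x\,\bigg|_{t=0}^T-\int_0^T\!\!\int_D\big(u+q_\eps(u)\big)\de_t\eta\dif x\dif t.
\]
By Fubini's theorem,
\begin{align*}
I_2&=\int_0^T\!\!\int_s^{+\infty}\frac{e^{-(t-s)/\delta}}\delta\int_D(\nabla u(t)+F)\cdot\nabla\eta(s)\dif x\dif t\dif s\\
&=\int_0^T\!\!\int_D(\nabla\overline u(s)+F)\cdot\nabla\eta(s)\dif x\dif s.
\end{align*}
Since $e^{-t/\delta}|\varphi|\le\delta\sup|\eta|$, the bounds \eqref{e:pqa} and \eqref{e:integral-bounds} give $|I_3|\le C_\rho\,\eps\,W_0\sup|\eta|$. Finally, by \eqref{e:pqa}, replacing $q_\eps$ with $p_\eps$ changes $I_1$ by at most $\eps\big(2\sup_t\|\eta(t)\|_{L^1(D)}+\|\de_t\eta\|_{L^1(D_\infty)}\big)$.
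\end{proof}

\subsection{The passage to the limit}

\begin{proof}[Proof of Theorem \ref{t:main}]
We take the family $p_\eps$ of Lemma \ref{l:p}. Minimizers exist by Proposition \ref{p:existence}. Given any family of minimizers, \eqref{e:integral-bounds} and the bound $|\mu_\eps|\le1$ provide a sequence $\eps_n\to0$ such that
\[
u_n:=u_{\eps_n}\weak u\quad\text{in }\Uc,\qquad\mu_n:=\mu_{\eps_n}\weaks\mu\quad\text{in }L^\infty(D_\infty),
\]
with $u\in\Uc_g$. We show that this sequence has all the required properties. We write $\overline u_n$ for the average \eqref{e:average} of $u_n$ with $\delta=\eps_n^4$.

\step{1}{The temperature at a fixed time, and the energy bound.}
Fix $t\ge0$. We have $u_n(t)\weak u(t)$ in $L^2(D)$, since evaluation at time $t$ is a bounded linear map. By \eqref{e:average-bounds}, the sequence $\overline u_n(t)$ has the same weak limit and is bounded in $H^1(D)$. Hence $u(t)\in H^1(D)$ and
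\begin{equation}\label{e:slice-weak}
\overline u_n(t)\weak u(t)\quad\text{in }H^1(D),\qquad\|\nabla u(t)+F\|^2\le W_0.
\end{equation}
In particular $\|\nabla u(t)\|\le\|\nabla g\|+2\|F\|$, which gives \eqref{e:main-energy} by the Cauchy--Schwarz inequality. Applying Rellich's theorem to $\overline u_n(t)$ on balls contained in $D$, and using \eqref{e:average-bounds} again, we also obtain
\begin{equation}\label{e:slice-strong}
u_n(t)\to u(t)\quad\text{in }L^2_{loc}(D).
\end{equation}

\step{2}{The mushy coefficient at a fixed time, and its continuity.}
By Definition \ref{d:heaviside}, $\mu_n(0)=p_{\eps_n}(g)\to\mu_0$ pointwise and boundedly. Fix $T\ge0$ and an admissible $\eta$. In \eqref{e:balance}, the gradient term passes to the limit by \eqref{e:slice-weak}, \eqref{e:average-bounds} and dominated convergence in $t$. Thus every term other than $\int_D\mu_n(T)\eta(T)$ converges. So this term converges too, and
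\begin{equation}\label{e:limit}
\begin{split}
\lim_{n\to\infty}\int_D\mu_n(T)\eta(T)\dif x
&=\int_D(g+\mu_0)\eta(0)\dif x-\int_Du(T)\eta(T)\dif x\\
&\quad+\int_0^T\!\!\int_D\Big((u+\mu)\de_t\eta-(\nabla u+F)\cdot\nabla\eta\Big)\dif x\dif t.
\end{split}
\end{equation}
Given $\psi\in C_c^\infty(D)$, choose $\eta$ with $\eta(t)=\psi$ for $t\in[0,T]$. Then \eqref{e:limit} becomes
\[
\lim_{n\to\infty}\int_D\mu_n(T)\psi\dif x=\int_D\big(g+\mu_0-u(T)\big)\psi\dif x-\int_0^T\!\!\int_D(\nabla u+F)\cdot\nabla\psi\dif x\dif t,
\]
and the right-hand side is continuous in $T$. Now $|\mu_n|\le1$, and $C_c^\infty(D)$ is dense in $L^1(D)$. Therefore, for every $T\ge0$, the whole sequence $\mu_n(T)$ converges weakly-$\ast$ in $L^\infty(D)$ to some $m(T)$ with $|m(T)|\le1$. For the same reasons $m$ is weakly-$\ast$ continuous on $[0,+\infty)$, and $m(0)=\mu_0$.

\step{3}{Proof of (i), (iii) and (iv).}
For $\psi\in L^1(D)$ and $T>0$, dominated convergence gives
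\[
\int_0^T\!\!\int_Dm(t)\psi\dif x\dif t=\lim_{n\to\infty}\int_0^T\!\!\int_D\mu_n\psi\dif x\dif t=\int_0^T\!\!\int_D\mu\,\psi\dif x\dif t.
\]
Differentiating in $T$, with $\psi$ in a countable dense set, we find that $\mu(t)=m(t)$ for almost every $t$. We redefine $\mu(t):=m(t)$ at the remaining times, which does not change $\mu$ as an element of $L^\infty(D_\infty)$. Step 2 now gives (i), (iii) and the continuity condition. Moreover, \eqref{e:limit} is precisely \eqref{e:stefan} with $t_1=0$ and $t_2=T$. Subtracting two such identities proves \eqref{e:stefan} in general.

\step{4}{Compatibility.}
Fix $t\ge0$. We already know that $|\mu(t)|\le1$. By \eqref{e:slice-strong}, a subsequence of $u_n(t)$ converges to $u(t)$ almost everywhere in $D$. Along it, \eqref{e:p-limit} shows that $\mu_n(t)\to\pm1$ almost everywhere in $\{\pm(u(t)-u_M)>0\}$. By dominated convergence, the weak-$\ast$ limit $\mu(t)$ equals $\pm1$ almost everywhere in this set. This completes the proof of (ii), and of the theorem.
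\end{proof}

\end{document}
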